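# Spectral gap decomposition without a uniform local gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that a sandwich operator satisfies $\operatorname{Gap}(S)\ge\kappa\gamma$, where $\kappa$ is the worst local gap and $\gamma$ is the gap of the idealized chain. Under the same hypotheses we prove a stronger bound that improves both the infimum and the product. We then ask when $\kappa$ can be replaced by $p$, the smallest mean local gap seen from a state. No bound in terms of local gaps can do better than $p$ when the local laws are non-atomic. For every slice sampler, the comparison holds with constant exactly $p$. For Gaussian augmentation of any log-concave target, in any dimension, it holds with constant $p/(2+3\sqrt{\log(1/p)})$, and this order is optimal. The last result extends to general smooth augmentations.

## 1. Setting and previous results

All spaces are standard Borel. For a self-adjoint contraction $J$ on the space $L_0^2(\pi)$ of mean-zero functions, put
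$$\mathcal E_J(f)=\langle f,(I-J)f\rangle,\qquad \operatorname{Gap}(J)=\inf_{\|f\|=1}\mathcal E_J(f).$$
Dirichlet forms are extended to $L^2(\pi)$ by centering.

We work under hypotheses (H1)–(H4) of Qin [1]:

- $\tilde\pi(dy,dz)=\varpi(dz)\varpi_z(dy)$ is a probability measure, and $P:L_0^2(\pi)\to L_0^2(\tilde\pi)$ is a linear contraction.
- $(Q_z)$ is a measurable family of $\varpi_z$-reversible Markov kernels.
- $Q$ is a $\tilde\pi$-reversible Markov kernel. For some $c_0\in(0,1]$, almost every $(y,z)$ and all measurable $B$,
$$Q((y,z),(B\setminus\{y\})\times\{z\})\ge c_0Q_z(y,B\setminus\{y\}).$$
- $S=P^*QP$.

Let $\Pi$ be conditional expectation given $z$. The idealized operator is $\bar S=P^*\Pi P$, and $\gamma=\operatorname{Gap}(\bar S)$. Fix a measurable function $w$ with
$$0\le w(z)\le\min\{1,\,c_0\operatorname{Gap}(Q_z)\},\qquad\text{and put}\quad \kappa=\operatorname{ess\,inf}w.$$

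We call $P$ *Markov* if $Pf(Y,Z)=\mathbb E[f(X)\mid Y,Z]$ for some triple with $X\sim\pi$ and $(Y,Z)\sim\tilde\pi$. Hybrid data augmentation is the case $Y=X$. For Markov $P$ define
$$p=\operatorname{ess\,inf}\,\mathbb E[w(Z)\mid X]\ \ge\kappa,\qquad \alpha_n=\operatorname{ess\,sup}\,\mathbb E[(1-w(Z))^n\mid X].$$

The best previous results known to me are the following.

**Uniform local gaps.** The main theorem of [1, §4.2], which unifies [2, 3] and other results, is
$$\mathcal E_S\ge\kappa\,\mathcal E_{\bar S},\qquad \operatorname{Gap}(S)\ge\kappa\gamma. \tag{1}$$

**Non-uniform local gaps.** For hybrid data augmentation with positive semidefinite $Q_z$, Qin, Ju and Wang [4] proved
$$\operatorname{Gap}(S)\ge1-(1-\gamma+\alpha_n)^{1/n}\ge(\gamma-\alpha_n)/n. \tag{2}$$
This extends and sharpens the slice sampling bound of Łatuszyński and Rudolf [5]. It is informative only when $\alpha_n<\gamma$.

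Weak Poincaré comparisons ([1, §6.2] and [6, 7, 8]) also allow $\kappa=0$. They then carry an additive error and do not give a spectral gap. The spectral gap decomposition in the recent paper [8] again assumes a uniform local gap.

**Beyond the product.** For finite partitions with small escape probabilities, Jerrum, Son, Tetali and Vigoda [9] and Miracle, Streib and Streib [10] improve on the product of the two gaps. Qin notes in [1] that his framework does not cover [9].

## 2. New results

### 2.1 A stronger bound under the same hypotheses

Suppose $\gamma>0$. Choose $\beta\in[\gamma,1]$ with $I-PP^*\preceq\beta I$. The choice $\beta=1$ is always allowed. For $t\in[0,1]$ define
$$\psi(t)=\sup_{\|f\|=1}\int(t-w(z))_+\,(Pf)^2\,d\tilde\pi,$$
and let $\Lambda(t)$ be the smaller root of
$$\lambda^2-(t+\beta-t\beta+t\gamma)\lambda+t\gamma=0. \tag{3}$$

**Theorem 1.** Under (H1)–(H4),
$$\operatorname{Gap}(S)\ge\sup_{0\le t\le1}\{\Lambda(t)-\psi(t)\},\qquad\text{where}\quad \Lambda(t)\ge\frac{t\gamma}{t+\beta-t\beta}\ge t\gamma. \tag{4}$$
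The bound on $\operatorname{Gap}(S)$ is attained

1. for all $0<\gamma\le\beta\le1$ and every constant $w\in[0,1]$;
2. for $\beta=1$, every $\gamma\in(0,1]$, and every prescribed distribution of $w(Z)$ on $[0,1]$.

Since $\psi(\kappa)=0$, the choice $t=\kappa$ gives
$$\operatorname{Gap}(S)\ge\frac{\kappa\gamma}{\kappa+\beta-\kappa\beta}.$$
This contains the gap bound in (1), and it has order $\min(\kappa,\gamma)$ when $\beta$ has order $\gamma$. Larger $t$ improves the infimum. For example, if $Y=X$ and $w(Z)$ is independent of $X$, then (4) replaces $\kappa$ by the average of the worst $\gamma$-fraction of the local gaps.

**Corollary 2.**

(a) If $P$ is Markov, then for every $n\ge1$,
$$\operatorname{Gap}(S)\ge\gamma\bigl[1-(\alpha_n/\gamma)^{1/n}\bigr].$$
For each $n$ this is at least the bound (2), and it tends to $\kappa\gamma$ as $n\to\infty$.

(b) Let $T=H_1H_2$ be a two-block sampler for a pair $(X_1,X_2)$ of non-constant variables. Suppose $H_i$ updates block $i$ reversibly, with norm at most $\sqrt{1-\kappa_i}<1$ on conditionally centered functions. Let $\gamma_0>0$ be the gap of exact data augmentation. Then
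$$1-\|T\|^2\ge\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2-\kappa_1\kappa_2}\,\gamma_0 .$$

(c) Let $N$ be a reversible kernel on a space partitioned into finitely many blocks. Suppose the restriction chains have gaps at least $\lambda>0$, the projection chain has gap $\bar\lambda>0$, and the probability of leaving the current block is always at most $\eta$. Then
$$\operatorname{Gap}(N)\ge\frac{\lambda\bar\lambda}{\lambda+2\eta}.$$

In the setting of (b), the bound of [1, §3.7] is $\kappa_1\kappa_2\gamma_0$. Kwon's general scan comparison [11, Theorem 1.2], combined with [4], is also quadratic in the local gap. Part (b) is linear and needs no positivity assumption.

Part (c) implies the bound $\min\{\bar\lambda/3,\ \lambda\bar\lambda/(3\eta+\bar\lambda)\}$ of [9]. It therefore brings that result into the sandwich framework.

### 2.2 Replacing the worst gap by the mean gap

Let $S_w$ be the sandwich operator in which $Q$ keeps $z$ fixed and applies the lazy kernel
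$$Q_z(y,\cdot)=(1-w(z))\delta_y+w(z)\varpi_z.$$
Every bound that depends on the inner kernels only through $w$ must hold for $S_w$. The next statement shows that $p$ is the most such a bound can give.

**Proposition 3.** If $Y=X$ and the $\varpi_z$ are non-atomic, then
$$\operatorname{Gap}(S_w)\le\inf_{f:\,\mathcal E_{\bar S}(f)>0}\frac{\mathcal E_{S_w}(f)}{\mathcal E_{\bar S}(f)}\le p.$$

A converse needs some structure, because the examples for Theorem 1(2) include $p=1-\gamma$ with $\operatorname{Gap}(S)=0$. We prove a converse for two broad classes. In both, $P$ is Markov.

**Theorem 4 (slice samplers).** Let $\pi=\rho\,\nu$ with $\nu$ σ-finite, and let $Z$ given $X$ be uniform on $(0,\rho(X))$. Then
$$\mathcal E_S\ge p\,\mathcal E_{\bar S},\qquad\operatorname{Gap}(S)\ge p\gamma .$$

By Proposition 3, the Dirichlet form constant is optimal for every non-atomic target and every $w$. Since $p=1-\alpha_1$, the theorem replaces the known bound $\gamma-\alpha_1$ by $\gamma(1-\alpha_1)$.

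For the second class, let $\pi$ have a density on $\mathbb R^d$. Suppose that for every $x\in\mathbb R^d$ the law of $Z$ given $X=x$ has a density $k(x,z)>0$ with respect to a σ-finite measure, written $dz$. Call the augmentation *$L$-smooth*, for $L>0$, if
$$x\mapsto\log k(x,z)+L|x|^2/2\quad\text{is convex for every }z.$$
A density $\rho$ is *$m$-strongly log-concave* if $\rho(x)e^{m|x|^2/2}$ is log-concave. It may vanish outside a convex set. Put
$$\theta(p,K)=\frac{p}{1+K+3\sqrt{K\log(1/p)}}.$$

**Theorem 5 (smooth augmentations).** Suppose the augmentation is $L$-smooth, $p>0$ and $m>0$.

(a) If the law of $X$ given $Z$ is almost surely $m$-strongly log-concave, then $\mathcal E_S\ge\theta(p,L/m)\,\mathcal E_{\bar S}$.

(b) If $\pi$ is $m$-strongly log-concave, then $\operatorname{Gap}(S)\ge\theta(p,L/m)$. This is optimal up to a universal factor for all values of $p$ and $L/m$.

(c) In (a) and (b), strong log-concavity may be replaced by the Poincaré inequality $\operatorname{Var}(g)\le m^{-1}\mathbb E|\nabla g|^2$ for bounded locally Lipschitz $g$. The lower bounds then hold with $\theta(p,K)$ replaced by $p/[1+4K\log(\sqrt2/p)]$.

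The main special case is the proximal sampler, where $Z\sim N(X,hI)$ and $L=1/h$. If $\pi$ is log-concave, then (a) applies with $m=1/h$.

**Corollary 6.** For Gaussian augmentation of any log-concave $\pi$, in any dimension and with any step size,
$$\mathcal E_S\ge\frac{p}{2+3\sqrt{\log(1/p)}}\,\mathcal E_{\bar S},\qquad \operatorname{Gap}(S)\ge\frac{p\,\gamma}{2+3\sqrt{\log(1/p)}} .$$
Both constants are optimal up to a universal factor for every $p\in(0,1]$.

Theorems 4 and 5 assume no regularity of $w$. The kernels $Q_z$ may be reducible on a set of positive measure.

All gap bounds also apply to the non-reversible chains of [1, §4.3], for which $1-\|T\|^2=\operatorname{Gap}(P^*QP)$.

## 3. Proofs of the general results

We start as in [1]. We have $\mathcal E_S(f)=\|f\|^2-\|Pf\|^2+\mathcal E_Q(Pf)$. Discarding the moves of $Q$ that change $z$ and using the local gaps gives
$$\mathcal E_S(f)\ge\|f\|^2-\|Pf\|^2+\int w(z)\,(Pf-\Pi Pf)^2\,d\tilde\pi, \tag{5}$$
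with equality for $S_w$.

If $P$ is Markov, then $\|f\|^2-\|Pf\|^2=\mathbb E\operatorname{Var}(f(X)\mid Y,Z)$. Since $w\le1$, the law of total variance gives
$$\mathcal E_S(f)\ge D_w(f):=\mathbb E\bigl[w(Z)\operatorname{Var}(f(X)\mid Z)\bigr],\qquad \mathcal E_{\bar S}(f)=D_1(f). \tag{6}$$
When $Y=X$, we have $\mathcal E_{S_w}=D_w$.

### Proof of Theorem 1

Fix $t$, and put $A=\Pi+(1-t)(I-\Pi)$ and $G=I-PP^*$. In (5), use $w\ge t-(t-w)_+$. In the error term, bound the conditional variance by the conditional second moment. This gives
$$\operatorname{Gap}(S)\ge1-\|P^*AP\|-\psi(t)=1-\|A^{1/2}(I-G)A^{1/2}\|-\psi(t). \tag{7}$$
We bound this norm by reducing to two dimensions, in the spirit of [10].

Let $e$ be a unit vector in the range of $\Pi$, and put $a=\langle e,Ge\rangle$. Since $\|P^*\Pi\|^2=1-\gamma$, we have $a\in[\gamma,\beta]$. Since $G^2\preceq\beta G$, we have $\|Ge-ae\|^2\le a(\beta-a)$.

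Take $h=xe+v$ with $x\ge0$ and $\Pi v=0$. Cauchy–Schwarz for the form of $G$ gives
$$\sqrt{a\langle h,Gh\rangle}\ge\langle h,Ge\rangle\ge ax-\sqrt{a(\beta-a)}\,\|v\|.$$
Hence, for every $h$,
$$\langle h,Gh\rangle\ge\Bigl(\sqrt\gamma\,\|\Pi h\|-\sqrt{\beta-\gamma}\,\|h-\Pi h\|\Bigr)_+^2. \tag{8}$$

Now let $\|h\|=1$. Put $x=\|\Pi h\|$, $y=\|h-\Pi h\|$ and $c=\sqrt{(1-t)(\beta-\gamma)}$. Applying (8) to $A^{1/2}h$ gives
$$1-\langle h,A^{1/2}(I-G)A^{1/2}h\rangle\ge ty^2+(\sqrt\gamma\,x-cy)_+^2. \tag{9}$$
The quadratic form $\Gamma(x,y)=ty^2+(\sqrt\gamma\,x-cy)^2$ has characteristic polynomial (3), so its least eigenvalue is $\Lambda(t)$. The right side of (9) equals $\Gamma(x',y)$ with $x'=\max\{x,cy/\sqrt\gamma\}$. It is therefore at least $\Lambda(t)(x'^2+y^2)\ge\Lambda(t)$. With (7), this proves the bound on $\operatorname{Gap}(S)$.

Next put $s=t+\beta-t\beta\in[t\gamma,1]$. The polynomial (3) takes the value $t\gamma(1-s)\ge0$ at $s$, and its vertex $(s+t\gamma)/2$ is at most $s$. So its larger root is at most $s$. The product of the roots is $t\gamma$, which gives $\Lambda(t)\ge t\gamma/s$.

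*Equality in case 1.* Let $w\equiv t$. Let $X_1,X_2$ be symmetric signs with $(\mathbb EX_1X_2)^2=1-\gamma/\beta$. Take $X=(Y,Z)=(X_1,X_2)$ and
$$P=\Pi_1+\sqrt{1-\beta}\,(I-\Pi_1),\qquad \Pi_1=\mathbb E[\,\cdot\mid X_1].$$
Then $G=\beta(I-\Pi_1)$ and $\operatorname{Gap}(\bar S)=\langle X_2,GX_2\rangle=\gamma$.

The plane spanned by $X_1,X_2$ is invariant under $G$ and $\Pi$. On it, $G$ has rank one and trace $\beta$. In a suitable orthonormal basis starting with $X_2$, the form of $G$ is thus $(\sqrt\gamma\,x-\sqrt{\beta-\gamma}\,y)^2$. The left side of (9) then equals $\Gamma$ on this plane. Since $S_w=P^*AP\succeq0$, we get $\operatorname{Gap}(S_w)=\Lambda(t)$.

*Equality in case 2.* Let $W$ be the quantile function of the prescribed distribution. Let $X=Y=(X_1,X_2)$ consist of independent symmetric signs, and let $U$ be an independent uniform variable on $(0,1)$. Set
$$Z=(U,\,X_1\mathbf 1_{U>\gamma}),\qquad w(Z)=W(U).$$
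Then $\bar S=(1-\gamma)\Pi_1$ on $L_0^2(\pi)$, so its gap is $\gamma$. The test function $X_1$ gives $\operatorname{Gap}(S_w)\le\int_0^\gamma W$. On the other hand, $\psi(t)=\int_0^1(t-W)_+$. At $t=W(\gamma)$ we obtain $t\gamma-\psi(t)=\int_0^\gamma W$. ∎

### Proof of Corollary 2

(a) By Jensen's inequality, $\psi(t)\le\operatorname{ess\,sup}\mathbb E[(t-w(Z))_+\mid X]$. The cases $\alpha_n=0$ and $\alpha_n\ge\gamma$ are immediate. Otherwise put
$$\tau=(\alpha_n/\gamma)^{1/n},\qquad t=1-(n-1)\tau/n.$$
The tangent line of $y\mapsto y^n$ at $\tau$ gives $(t-w)_+\le(1-w)^n/(n\tau^{n-1})$. So $\psi(t)\le\gamma\tau/n$, and $t\gamma-\psi(t)\ge\gamma(1-\tau)$.

Concavity of the $n$th root gives $1-\gamma+\gamma\tau\le(1-\gamma+\alpha_n)^{1/n}$, which is the comparison with (2). The limit follows from $\|1-w\|_{L^n(\varpi)}\le\alpha_n^{1/n}\le1-\kappa$.

(b) Let $\Pi_i=\mathbb E[\,\cdot\mid X_i]$. Then
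$$H_1^2\preceq A_1:=I-\kappa_1(I-\Pi_2),\qquad H_2^2\preceq A_2:=I-\kappa_2(I-\Pi_1).$$
Hence $\|T\|\le\|A_1^{1/2}H_2\|=\|H_2A_1^{1/2}\|\le\|A_2^{1/2}A_1^{1/2}\|$. It follows that
$$1-\|T\|^2\ge\operatorname{Gap}(A_2^{1/2}A_1A_2^{1/2}).$$
Apply Theorem 1 with $P=A_2^{1/2}$, $Q=A_1$, $\Pi=\Pi_2$, $w\equiv\kappa_1$, $\beta=\kappa_2$ and $\gamma=1-\|\Pi_2A_2\Pi_2\|=\kappa_2\gamma_0$.

(c) Write $I-N=B_{\rm in}+B_{\rm out}$, separating moves within blocks from moves between blocks. Then $0\preceq B_{\rm out}\preceq2\eta I$. Let $Z$ be the block label. For small $\varepsilon>0$ take
$$P=(I-\varepsilon B_{\rm out})^{1/2},\qquad Q=I-\varepsilon B_{\rm in}.$$
Theorem 1 applies with $w\equiv\varepsilon\lambda$, $\gamma=\varepsilon\bar\lambda$ and $\beta=2\varepsilon\eta$. Its proof does not require $S$ to be a Markov kernel. Since $S=I-\varepsilon(I-N)+O(\varepsilon^2)$ in norm, dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives the claim. ∎

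### Proof of Proposition 3

The first inequality holds because $D_1(f)\le\operatorname{Var}_\pi f$.

For the second, let $B=\{x:\mathbb E[w(Z)\mid X=x]\le p+\varepsilon\}$, so that $\pi(B)>0$. Let $X'$ be a conditionally independent copy of $X$ given $Z$. For any finite partition $(B_j)$ of $B$,
$$\sum_jD_w(\mathbf 1_{B_j})\le(p+\varepsilon)\pi(B),\qquad \sum_jD_1(\mathbf 1_{B_j})=\pi(B)-\sum_j\mathbb P(X,X'\in B_j).$$
Along refining partitions that separate points, the last sum tends to $\mathbb P(X=X'\in B)=0$. Therefore $\inf D_w/D_1\le p+\varepsilon$. ∎

## 4. Proof of Theorem 4

Fix $f\in L^2(\pi)$. For $z>0$ put
$$V(z)=\min_{c\in\mathbb R}\int_{\{\rho>z\}}(f-c)^2\,d\nu .$$
The joint law of $(X,Z)$ is $\nu(dx)\,dz$ on $\{0<z<\rho(x)\}$. Hence $D_w(f)=\int_0^\infty wV\,dz$ and $D_1(f)=\int_0^\infty V\,dz<\infty$. The slices are nested, so $V$ is nonincreasing.

Let $\Sigma$ be the set of positive points in the support of the law of $\rho(X)$. The function $T\mapsto T^{-1}\int_0^Tw$ is continuous, and its value at $\rho(X)$ is $\mathbb E[w(Z)\mid X]$. Thus
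$$\int_0^Tw\ge pT\qquad\text{for all }T\in\Sigma.$$

For $s>0$, the set $\{V>s\}$ is an interval with endpoints $0$ and $T_s<\infty$. Near any positive point outside $\Sigma$, the slices agree up to $\nu$-null sets, so $V$ is locally constant there. Consequently $T_s\in\Sigma\cup\{0\}$. The layer-cake formula gives
$$D_w(f)=\int_0^\infty\!\!\int_0^{T_s}w(z)\,dz\,ds\ge p\int_0^\infty T_s\,ds=p\,D_1(f).$$
Now apply (6). ∎

## 5. Proofs of Theorem 5 and Corollary 6

The plan is to approximate $f$ by a function $g$ smoothed with weights $w$, to control $g$ along line segments, and then to reduce to dimension one. Bounding derivatives of conditional means by conditional variances is familiar from Gaussian localization; see [12, §5]. The new point is that the effect of the weight telescopes along each segment.

### 5.1 Weighted smoothing

All the forms involved are continuous on $L^2(\pi)$, so we may take $f$ bounded. Let $u(z)$ be a bounded version of $\mathbb E[f(X)\mid Z=z]$. Define
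$$r(x)=\int w(z)k(x,z)\,dz\in(0,1],\qquad q_x(z)=\frac{w(z)k(x,z)}{r(x)},$$
$$g(x)=\int u\,q_x\,dz,\qquad v(x)=\int(u-g(x))^2q_x\,dz .$$

For bounded $\varphi\ge0$, the function $e^{L|x|^2/2}\int\varphi(z)k(x,z)\,dz$ is finite and convex in $x$. Hence $r$, $g$ and $v$ are bounded and locally Lipschitz. In particular, $r\ge p$ on the whole support of $\pi$. By Hölder's inequality,
$$\Psi(x)=\log r(x)+L|x|^2/2$$
is convex.

Conditioning on $X$ gives
$$D_w(f)=\mathbb E\bigl[w(Z)(f(X)-u(Z))^2\bigr]=\int r\,[(f-g)^2+v]\,d\pi\ge p\int[(f-g)^2+v]\,d\pi. \tag{10}$$

### 5.2 An inequality on segments

**Lemma 7.** Put $R=\sqrt{8L\log(1/p)}$. For all $a,b$ in the support of $\pi$,
$$(g(b)-g(a))^2\le\bigl(L|b-a|+R\bigr)\int_{[a,b]}v, \tag{11}$$
where the integral is with respect to arc length.

*Proof.* Let $x,y\in\mathbb R^d$ have midpoint $c$, and put $\Delta=\Psi(x)+\Psi(y)-2\Psi(c)\ge0$. By $L$-smoothness, $\sqrt{q_xq_y}\ge e^{-\Delta/2}q_c$. Therefore
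$$\int(\sqrt{q_y}-\sqrt{q_x})^2\,dz\le2-2e^{-\Delta/2}\le\Delta .$$
Write
$$g(y)-g(x)=\int(u-g(x))(\sqrt{q_y}+\sqrt{q_x})(\sqrt{q_y}-\sqrt{q_x})\,dz.$$
Cauchy–Schwarz gives
$$(g(y)-g(x))^2\le2\Delta\,\bigl[v(x)+v(y)+(g(y)-g(x))^2\bigr]. \tag{12}$$

Assume $a\ne b$. Let $e=(b-a)/|b-a|$, $\delta=|b-a|/n$ and $x_j=a+j\delta e$. A subscript $j$ denotes evaluation at $x_j$. Apply (12) to the pairs $(x_{j-1},x_{j+1})$ for $1\le j\le n-1$. Take square roots, sum, and use Cauchy–Schwarz. The second differences of $\Psi$ telescope, and we obtain
$$(g_n+g_{n-1}-g_1-g_0)^2\le2\bigl[(\Psi_n-\Psi_{n-1})-(\Psi_1-\Psi_0)\bigr]\sum_{j=1}^{n-1}\bigl[v_{j-1}+v_{j+1}+(g_{j+1}-g_{j-1})^2\bigr].$$

Let $\xi_a,\xi_b$ be subgradients of $\Psi$ at $a,b$. The first bracket is at most $\delta\langle\xi_b-\xi_a,e\rangle$. Letting $n\to\infty$ and dividing by $4$ gives
$$(g(b)-g(a))^2\le\langle\xi_b-\xi_a,e\rangle\int_{[a,b]}v. \tag{13}$$

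For $x\in\{a,b\}$ put $\zeta=\xi_x-Lx$. The bound $r\le1$ and the subgradient inequality give
$$0\ge\log r(x+\zeta/L)\ge\log r(x)+\frac{|\zeta|^2}{2L}.$$
Since $r(x)\ge p$, this yields $|\zeta|\le R/2$. Hence $\langle\xi_b-\xi_a,e\rangle\le L|b-a|+R$, and (13) gives (11). ∎

### 5.3 From segments to variance

We use the following published result.

**Localization lemma** (Lovász and Simonovits [13]). If $F_1,F_2$ are lower semicontinuous integrable functions on $\mathbb R^d$ with positive integrals, then there are $a,b\in\mathbb R^d$ and an affine $\ell:[0,1]\to[0,\infty)$ such that
$$\int_0^1\ell(t)^{d-1}F_i((1-t)a+tb)\,dt>0\qquad(i=1,2).$$

**Lemma 8.** Let $\mu$ be an $m$-strongly log-concave probability measure. Let $g$ and $v\ge0$ be bounded continuous functions that satisfy (11) for all $a,b$ in the support of $\mu$. Then
$$\operatorname{Var}_\mu g\le M\int v\,d\mu,\qquad M=\frac Lm+\frac R{\sqrt m}.$$

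*Proof.* Let $\rho$ be the density of $\mu$.

*Dimension one.* We have $\operatorname{Var}_\mu g=\iint_{a<b}(g(b)-g(a))^2\rho(a)\rho(b)\,da\,db$. By (11) and Fubini's theorem, this is at most $\int v(t)J(t)\,dt$, where
$$J(t)=\int_0^\infty\!\!\int_0^\infty\bigl(L(x+y)+R\bigr)\rho(t-x)\rho(t+y)\,dx\,dy .$$
The points $t$ and $t+y-x$ lie between $t-x$ and $t+y$, and the two pairs have the same sum. Strong log-concavity therefore gives
$$\rho(t-x)\rho(t+y)\le e^{-mxy}\rho(t)\rho(t+y-x).$$
Substituting $s=y-x$ and $\tau=\min(x,y)$,
$$J(t)\le\rho(t)\int_{\mathbb R}\rho(t+s)\int_0^\infty\bigl(L(2\tau+|s|)+R\bigr)e^{-m\tau(\tau+|s|)}\,d\tau\,ds .$$
In the inner integral, the term with $L$ equals $L/m$. The term with $R$ is at most $R\int_0^\infty e^{-m\tau^2}d\tau\le R/\sqrt m$. So $J\le M\rho$, as required.

*Higher dimensions.* We first reduce to continuous, compactly supported $\rho$. Let $\Omega$ be the interior of the support; $\rho$ is bounded and continuous there. Put $\Omega_n=\Omega\cap\{|x|<n\}$. The functions
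$$\rho(x)\min\{1,\,n\operatorname{dist}(x,\Omega_n^c)\}$$
are continuous, compactly supported and $m$-strongly log-concave. They increase to $\rho$ almost everywhere. After normalization, both sides of the desired inequality converge, which justifies the reduction.

Adding a constant, assume $g\ge0$. If the inequality fails, there is $c>\int g\,d\mu$ with $c^2<\int(g^2-Mv)\,d\mu$. Apply the localization lemma to
$$F_1=(c-g)\rho,\qquad F_2=(g^2-Mv-c^2)\rho .$$
Normalizing $\ell^{d-1}\rho$ on the resulting segment gives a probability measure $\mu'$ on the support of $\mu$ with
$$0\le\int g\,d\mu'<c,\qquad\int(g^2-Mv)\,d\mu'>c^2.$$
Thus $\operatorname{Var}_{\mu'}g>M\int v\,d\mu'$. But $\mu'$ is either a point mass or $m$-strongly log-concave in arc length. This contradicts the one-dimensional case. ∎

### 5.4 The lower bounds in (a) and (b)

For (a), apply Lemmas 7 and 8 to the law of $X$ given $Z=z$, and average over $z$. This gives $D_1(g)\le M\int v\,d\pi$.

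The functional $\sqrt{D_1}$ is a seminorm bounded by the $L^2(\pi)$ norm. By Cauchy–Schwarz and (10),
$$D_1(f)\le\left(\|f-g\|+\sqrt{M\textstyle\int v\,d\pi}\right)^2\le(1+M)\int[(f-g)^2+v]\,d\pi\le\frac{1+M}{p}\,D_w(f). \tag{14}$$
With $K=L/m$ we have $M=K+\sqrt{8K\log(1/p)}$, so $p/(1+M)\ge\theta(p,K)$. Now (6) proves (a).

For (b), apply Lemma 8 to $\pi$ and use $\operatorname{Var}_\pi$ in place of $D_1$ in (14).

### 5.5 Part (c)

It suffices to prove
$$|\nabla g|^2\le4L\log(\sqrt2/p)\,v\qquad\pi\text{-almost everywhere}. \tag{15}$$
The Poincaré inequality then replaces Lemma 8, and (14) holds with $M=4K\log(\sqrt2/p)$.

Fix a unit vector $e$ and a point $x$ at which $g$ is differentiable and $r(x)\ge p$. For $\delta\in\mathbb R$ put
$$j_\delta(z)=e^{L\delta^2/2}\,\frac{k(x+\delta e,z)}{k(x,z)}.$$
This is log-convex in $\delta$, and $j_0=1$. Let $s(z)$ be its right derivative at $0$. Then $e^{\delta s}\le j_\delta$, so
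$$\int e^{\delta s(z)}k(x,z)\,dz\le e^{L\delta^2/2}.$$
Averaging over $\delta\sim N(0,1/(2L))$ gives $\int e^{s^2/(4L)}k(x,z)\,dz\le\sqrt2$. Since $q_x\le k(x,\cdot)/p$, Jensen's inequality yields
$$\int s^2q_x\,dz\le4L\log(\sqrt2/p).$$

Next,
$$g(x+\delta e)-g(x)=\frac{\int(u-g(x))(j_\delta-1)\,q_x\,dz}{\int j_\delta\, q_x\,dz}.$$
For $0<\delta\le1$, convexity places $(j_\delta-1)/\delta$ between the $q_x$-integrable functions $1-j_{-1}$ and $j_1-1$. Dominated convergence gives $\partial_eg(x)=\int(u-g(x))\,s\,q_x\,dz$. Cauchy–Schwarz now proves (15).

### 5.6 Optimality

Let $Y=X\sim N(0,1)$ and $Z\sim N(X,\sigma^2)$ with $\sigma^2=1/K$. Part (b) applies with $m=1$ and $L=K$. The maximal correlation of a Gaussian pair is the absolute value of its correlation, so $\gamma=1/(1+K)$.

The choice $w\equiv p$ gives
$$\operatorname{Gap}(S_w)=\frac p{1+K}. \tag{16}$$

For $p\le1/2$ we use a second choice. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Define $a>0$ by $2\Phi(-a)=p$, so that $a\ge c\sqrt{\log(1/p)}$ for a universal $c>0$. Take $w(z)=\mathbf 1\{|z|\ge\sigma a\}$. Then $\mathbb E[w(Z)\mid X=x]$ has minimum $p$, attained at $x=0$.

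Let $f=\mathbf 1_{(0,\infty)}$, which has variance $1/4$. Bound its conditional variance by its mean squared deviation from $\mathbf 1\{Z>0\}$. Using $\Phi(-a-s)\le e^{-as}\Phi(-a)$ for $s\ge0$,
$$D_w(f)\le2\int_0^\infty\phi(x)\,\Phi(-a-x/\sigma)\,dx\le\frac{p\,\sigma\,\phi(0)}{a}.$$
Hence
$$\operatorname{Gap}(S_w)\le\frac{2p}{c\sqrt{K\log(1/p)}}. \tag{17}$$

The smaller of (16) and (17) is at most a universal multiple of $\theta(p,K)$. For $p>1/2$, (16) alone suffices. This proves optimality in (b). Taking $\sigma=1$, for which $\gamma=1/2$, proves optimality in Corollary 6. ∎

## 6. Comparison with the earlier bounds

**A proximal sampler with one proposal.** Let $\pi$ be uniform on $[0,D]$ with $D\ge1$, and let $Z\sim N(X,1)$. The inner step proposes from $N(z,1)$ and stays put if the proposal falls outside $[0,D]$. Its gap is $w(z)=\Phi(z)-\Phi(z-D)$. The test function $f(x)=x$ shows that $\gamma\le12/D^2$.

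- Since $\kappa=0$, bound (1) gives zero.
- At $x=0$ the variable $\Phi(Z)$ is uniform, so $\alpha_n\ge1/(n+1)$. Bound (2) is therefore positive only when $n>(1-\gamma)/\gamma$, and it never exceeds $\gamma^2/(1-\gamma)^2$.
- Here $p=\Phi(D/\sqrt2)-1/2\ge1/4$, so Corollary 6 gives $\operatorname{Gap}(S)\ge\gamma/23$. This is the correct order, since $\operatorname{Gap}(S)\le\gamma$.

**Disconnected slices.** Suppose $\rho$ is bounded and the inner kernels sample exactly on slices below some height $z_0\le\|\rho\|_\infty$. Above $z_0$ they may be unable to move between modes. Theorem 4 gives
$$\mathcal E_S\ge\frac{z_0}{\|\rho\|_\infty}\,\mathcal E_{\bar S}.$$
If the local gaps vanish above $z_0$, then (1) gives zero. Bound (2) gives nothing unless $z_0/\|\rho\|_\infty>1-\gamma$.

**Well-conditioned two-block targets.** As in [1, §8], let $(X,Z)$ have density $e^{-V}$ with $mI\preceq\nabla^2V\preceq CmI$, where $C>1$. By Prékopa's theorem the marginal $\pi$ is $m$-strongly log-concave. The augmentation is therefore $(C-1)m$-smooth. Theorem 5(b) gives, in all dimensions,
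$$\operatorname{Gap}(S)\ge\frac{p}{C+3\sqrt{C\log(1/p)}} .$$
This is at least $p/(4C)$ whenever $p\ge e^{-C}$. The argument of [1] gives $\kappa/C$.

**Open questions.** I do not claim that (4) is optimal when $\beta<1$ and $w$ is also non-constant. I also do not know whether the dependence on $L/m$ in Theorem 5(a) can be removed when $(X,Z)$ is jointly log-concave.
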